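\documentclass[onecolumn,amsmath,amssymb,aps,pra,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{construction}{Construction}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{The query cost of the topological obstruction to the quantum if clause}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The if clause asks for controlled $U$, up to a phase on $U$, from queries to an unknown $U\in U(d)$. Gavorov\'a, Seidel and Touati proved that every algorithm for it fails on some oracle. On how many must it fail? We show that, at constant error, the least possible Haar fraction with $N$ queries to $U$ and $U^\dagger$ is $\Theta(\min\{1,d/N^2\})$. The average-case query complexity with failure fraction $\delta$ is therefore $\Theta(\sqrt{d/\delta})$. If the phase may depend on a measurement with a fixed number $k<d$ of outcomes, the complexity for multiqubit oracles becomes $\Theta(\sqrt d\,\delta^{-1/2k})$, and exactly $d$ outcomes are needed to handle every oracle. With more outcomes the dimension drops out. One query and $O(d)$ outcomes give error below $1/2$ on every oracle, and $O(\log(1/\epsilon))$ queries give error $\epsilon$, whereas tomography takes order $d^2$ queries. The lower bounds allow indefinite causal order and account for postselection.
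\end{abstract}

\maketitle

\section{Introduction}

A program is easiest to reuse when it treats its subroutines as black boxes. Quantum programs often need to call a subroutine conditionally on a qubit, as phase estimation does \cite{kitaev}. A black box, however, does not determine the global phase of its unitary, and a conditional call makes that phase observable. The program has to choose a phase, and topology forbids a continuous choice \cite{gst}.

Such an impossibility does not say whether the bad oracles are typical or rare, or what it costs to avoid them. Here we turn it into a query lower bound that algorithms attain.

\subsection{Problem statement}

For $m\in\mathbb Z$ and a real phase $\phi$, which may depend on $U$, write
\begin{equation}
c^m_\phi(U)=\ket0\!\bra0\otimes I+e^{i\phi}\ket1\!\bra1\otimes U^m .
\end{equation}
The \emph{if clause} is the case $m=1$. One query cannot implement it \cite{araujo}, while $d$ queries implement the case $m=d$ \cite{dong}. The main theorem of Gavorov\'a, Seidel and Touati \cite{gst} states that for $d\nmid m$ no number of queries gives error below $1/2$ on all oracles, even with postselection or process matrices. They also showed that tomography achieves the \emph{random if clause}, in which $\phi$ depends on a reported measurement outcome. Their work leaves three questions open.
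\begin{enumerate}
\item How many queries implement the if clause on a $1-\delta$ fraction of oracles? Their algorithm calls the fractional-power routine of \cite{smm} $d$ times, each with $O(d/\delta)$ queries.
\item Are the $d$ outcomes of their random if clause necessary?
\item What is the query complexity of the random if clause? Even optimal tomography takes $\Theta(d^2)$ queries at constant error \cite{hkot}.
\end{enumerate}

The closest later work is by Lone \cite{lone}, who studied the first question for $d=2$ and deterministic strategies. He bounded the best Haar-average infidelity between $1/[50(N+1)^2]$ and $O(N^{-2}\log N)$, and left open both the logarithm and all higher dimensions. Tang and Wright \cite{tw}, following \cite{smm}, simulate controlled queries with a random phase at no cost in queries. That phase is never reported, so a single use dephases the control and does not give the random if clause. For the related task of superposing unknown states, Gavorov\'a \cite{superpose} found the sharp worst-case error.

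\subsection{Results overview}

\begin{table}[h]
\caption{Query complexity of the if clause when its phase may depend on one of $k$ outcomes. The error $\epsilon\in(0,1)$ is a constant except in the last row.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
outcomes & oracles handled & queries & where\\ \hline
$1$ & fraction $1-\delta$ & $\Theta(\sqrt{d/\delta})$ & Corollary \ref{cor:tight}\\
fixed $k<d$, $d$ a power of $2$ & fraction $1-\delta$ & $\Theta(\sqrt d\,\delta^{-1/2k})$ & Corollary \ref{cor:tight}\\
any $k\le d$ & half, with $\epsilon=1/2$ & $\Theta(\sqrt{d/k})$ & Theorem \ref{thm:random}\\
$k<d$, $d$ a prime power & all & impossible & Theorem \ref{thm:main}\\
$d$ & all & $O(\sqrt d)$ & Theorem \ref{thm:upper}\\
$O(d)$ & all, with $\epsilon=0.49$ & $1$ & Theorem \ref{thm:random}\\
$d^{O(\log(6/\epsilon))}$ & all & at most $8\ln(6/\epsilon)+3$ & Theorem \ref{thm:random}
\end{tabular}
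\end{ruledtabular}
\end{table}

Our main result, Theorem \ref{thm:main}, bounds from below the measure of the oracles on which an algorithm fails. It implies the impossibility of \cite{gst} for every error below the sharp threshold $1$. Together with our algorithms it gives Table \ref{tab}. This answers the first question at constant error, the second in all prime-power dimensions, and the third up to a polynomial in $\log(1/\epsilon)$. Both of Lone's questions above are settled as a consequence, with inverse queries allowed when $d>2$.

Section \ref{sec:model} sets up the model. Section \ref{sec:lower} proves the lower bounds and Section \ref{sec:upper} matches them. Section \ref{sec:random} treats many outcomes, and Section \ref{sec:app} gives two applications.

\section{Algorithm as a polynomial in the oracle}\label{sec:model}

Let $d\ge2$, let $\mathcal H=\C^2\otimes\C^d$ hold the control and the target, and let $\mu$ be the Haar probability measure on $U(d)$. Distances on $U(d)$ are geodesic distances for the Hilbert--Schmidt norm $\|\cdot\|_2$. A function is \emph{$m$-homogeneous} if $f(\lambda U)=\lambda^mf(U)$ whenever $|\lambda|=1$. The positive constants $c,C$ may change from line to line, and are universal unless we say otherwise.

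\begin{definition}[algorithm]\label{def:alg}
An algorithm with $N\ge1$ queries and $k$ outcomes is a family of operators $A_r(U):\mathcal H\to\mathcal H\otimes\mathcal K$, $0\le r<k$, with three properties. Their matrix elements are polynomials of degree at most $N$ in the elements of $U$ and $\overline U$. They are $w$-homogeneous for a common $w\in\mathbb Z$. They satisfy $\sum_rA_r^\dagger A_r\le I$.
\end{definition}

As in the polynomial method \cite{beals}, this covers circuits that make a fixed sequence of queries to $U$, $U^\dagger$, $U^T$ or $\overline U$ and end in a measurement with $k$ success outcomes and one failure outcome. It also covers process matrices $W_r\ge0$, whose Kraus operators are contractions of the eigenvectors of $W_r$ with the Choi vectors of the queries. Our lower bounds hold for Definition \ref{def:alg}. Our upper bounds are circuits that query only $U$ and $U^\dagger$ and do not postselect.

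Put $\mathcal A_r(\rho)=\tr_{\mathcal K}[A_r\rho A_r^\dagger]$, where $\rho$ may include a reference system. We use the error measure of \cite{gst}, one oracle at a time.

\begin{definition}[serving an oracle]
An algorithm \emph{$(\epsilon,p)$-serves} $U$ if there are phases $\phi_r$ such that, for every state $\rho$, the success probability $p_{\rm succ}=\sum_r\tr\mathcal A_r(\rho)$ is at least $p$ and
\begin{equation}\label{eq:error}
\sum_r\left\|\mathcal A_r(\rho)-\tr[\mathcal A_r(\rho)]\,c^m_{\phi_r}(U)\,\rho\,c^m_{\phi_r}(U)^\dagger\right\|_{\rm tr}\le\epsilon\,p_{\rm succ}.
\end{equation}
Its \emph{failure fraction} is the measure of the oracles that it does not serve.
\end{definition}

The served oracles form a closed set, so failure fraction $0$ means that all oracles are served. Unless stated otherwise, $m=p=1$. We write $Q(d,k,\epsilon,\delta)$ for the least $N$ with at most $k$ outcomes and failure fraction at most $\delta$. The lower bounds start from the following reduction.

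\begin{lemma}\label{lem:witness}
Let $M=N+|m|$. Every algorithm defines an $m$-homogeneous, $3M$-Lipschitz function $G:U(d)\to\C^k$ with $\|G(U)\|\ge(1-\epsilon)\sqrt p$ at each $(\epsilon,p)$-served oracle.
\end{lemma}

\begin{proof}
Use the maximally entangled input $\ket\Omega=(\ket{00}+\ket{11})\ket\Phi/\sqrt2$. Here the two qubits are the control and its reference, and $\ket\Phi$ is maximally entangled between the target and its reference. Define
\[
\Psi_r(U)=c^m_0(U)^\dagger A_r(U)\ket\Omega,\qquad p_r=\|\Psi_r\|^2,\qquad f_r=2\bra{\Psi_r}\big(\ket{11}\!\bra{00}\big)\ket{\Psi_r},\qquad G_r=f_r/\sqrt{p_r},
\]
with $G_r=0$ where $p_r=0$. Then $p_r$ is $0$-homogeneous, $f_r$ is $m$-homogeneous, and $|f_r|\le p_r$.

The observable $O_\phi=e^{i\phi}\ket{11}\!\bra{00}+\text{h.c.}$ has norm $1$ and expectation $\operatorname{Re}(e^{i\phi}f_r)$ in $\Psi_r$. In the ideal state $c^m_0(U)^\dagger c^m_\phi(U)\ket\Omega$ its expectation is $1$. Hence \eqref{eq:error} gives
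\begin{equation}\label{eq:coherence}
\sum_r(p_r-|f_r|)\le\epsilon\sum_rp_r .
\end{equation}
Since $\sum_r|f_r|\le\|G\|(\sum_rp_r)^{1/2}$, the bound on $\|G\|$ follows.

The vector $\Psi=\bigoplus_r\Psi_r$ has norm at most $1$ and degree at most $M$. Along a geodesic $Ue^{itH}$, its component in any fixed direction is an exponential sum with frequencies at most $M\|H\|_{\rm op}$ in modulus. By Bernstein's inequality \cite{boas}, such a sum, if bounded by $1$ on $\mathbb R$, has derivative at most $M\|H\|_{\rm op}\le M\|H\|_2$. So $\Psi$ is $M$-Lipschitz. The function $\psi\mapsto\bra\psi O_\phi\ket\psi/\|\psi\|$ is continuous at $0$ and has gradient at most $3$ elsewhere. Maximizing over $\phi$ gives $|G_r(U)-G_r(V)|\le3\|\Psi_r(U)-\Psi_r(V)\|$. Summing the squares finishes the proof.
\end{proof}

\section{If-clause lower bounds via topology}\label{sec:lower}

The topological lemma of \cite{gst} says that a continuous $m$-homogeneous function $U(d)\to\C$ has a zero when $d\nmid m$. We need to know how often such a function is small.

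\begin{lemma}\label{lem:small}
Let $G:U(d)\to\C^k$ be $m$-homogeneous and $1$-Lipschitz. Suppose that either
\begin{enumerate}
\item[(a)] $k=1$ and $d\nmid m$, or
\item[(b)] $m=1$ and $k<q$ for a prime power $q$ dividing $d$.
\end{enumerate}
Then $\mu(\|G\|<R)\ge c\min\{1,dR^2\}^k$ for all $R>0$. The constant is universal in case (a) and depends only on $q$ in case (b).
\end{lemma}

The function $G=(U_{00},\dots,U_{k-1,0})$ shows that the dependence on $d$ and $R$ is optimal. The lemma is a waist inequality in the sense of Gromov \cite{gromov}, and it yields our main result.

\begin{theorem}\label{thm:main}
Let $m\ne0$, $\epsilon\in[0,1)$ and $p\in(0,1]$. Suppose an algorithm with $N$ queries and $k$ outcomes $(\epsilon,p)$-serves all but a fraction $\delta$ of the oracles. Put
\[
x=\frac{(1-\epsilon)^2\,p\,d}{(N+|m|)^2}.
\]
\begin{enumerate}
\item[(a)] If $k=1$ and $d\nmid m$, then $\delta\ge c\min\{1,x\}$.
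\item[(b)] If $m=1$ and $k<q$ for a prime power $q$ dividing $d$, then $\delta\ge c_q\min\{1,x\}^k$, where $c_q>0$ depends only on $q$.
\item[(c)] For every $k$, $1-\delta\le18k/x$.
\end{enumerate}
\end{theorem}

The algorithms of \cite{gst} have a positive success probability on all inputs, which by compactness is bounded away from zero. So (a) rules them out for every $\epsilon<1$. Error $1$ is attained by measuring the control and applying $U^m$ on outcome $1$, because dephasing a qubit moves a state by at most $1$ in trace norm. Part (b) shows that in prime-power dimension the random if clause needs $d$ outcomes, however many queries it makes.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $G$ from Lemma \ref{lem:witness}. For (a) and (b), apply Lemma \ref{lem:small} to $G/3M$ with $R=(1-\epsilon)\sqrt p/3M$.

For (c), note that $\E G=0$ by homogeneity. The Laplacian of $U(d)$ has eigenvalues $\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j)$, indexed by integers $\lambda_1\ge\dots\ge\lambda_d$, and the nonzero ones are at least $d$. The Poincar\'e inequality for the $2k$ real components of $G$ gives $\E\|G\|^2\le2k(3M)^2/d$. Now apply Markov's inequality.
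\end{proof}

To prove Lemma \ref{lem:small} we find a small test surface that every zero set must meet, and translate it at random. Combining a Borsuk--Ulam theorem with such averaging is a known route to waist bounds \cite{ahk}. Here the work lies in obtaining the right power of $d$, which comes from two estimates.

\begin{lemma}\label{lem:cube}
In both cases of Lemma \ref{lem:small} there is an $L\sqrt d$-Lipschitz map $\gamma:[0,1]^{2k}\to U(d)$ on whose image every continuous $m$-homogeneous function $U(d)\to\C^k$ has a zero. The constant $L\ge1$ is universal in case (a) and depends only on $q$ in case (b).
\end{lemma}

\begin{lemma}\label{lem:moment}
Let $X,H$ be Hermitian $d\times d$ matrices with $\tr X=0$, let $W$ be Haar random, and let $\nu$ be even. Then $\E[\tr(XW^\dagger HW)^\nu]\le C_\nu(\|X\|_2\|H\|_2/d)^\nu$, where $C_\nu$ depends only on $\nu$.
\end{lemma}

Lemma \ref{lem:moment} is a routine Haar integral, done in Appendix \ref{app:moment}.

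\begin{proof}[Proof of Lemma \ref{lem:small}]
Constants in this proof may depend on $k$. The function $D=\min\{1,\|G\|/R\}$ is $0$-homogeneous and $(1/R)$-Lipschitz. Let $\delta=\mu(D<1)$. At almost every $U$ it is differentiable, with
\[
\tfrac{d}{dt}D(Ue^{itH})\big|_{t=0}=\tr(X_UH)
\]
for a Hermitian $X_U$ satisfying $\|X_U\|_2\le1/R$. Homogeneity gives $\tr X_U=0$. Also $X_U=0$ where $D(U)=1$, since $D$ has a maximum there.

Take independent Haar unitaries $W_1,W_2$, and put $Y(s)=D(W_1\gamma(s)W_2)$. Lemma \ref{lem:cube}, applied to $G(W_1\,\cdot\,W_2)$, shows that $Y$ always has a zero.

Fix a point $s$ where $\gamma$ is differentiable, and write $\partial_j\gamma=i\gamma H_j$, so that $\|H_j\|_2\le L\sqrt d$. The matrix $U=W_1\gamma(s)W_2$ is Haar distributed and independent of $W_2$. Almost surely $\partial_jY(s)=\tr(X_UW_2^\dagger H_jW_2)$. Condition on $U$ and use Lemma \ref{lem:moment} with $\nu=4k$. This gives
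\begin{equation}\label{eq:average}
\Pr[Y(s)<1]=\delta,\qquad \E\|\nabla Y(s)\|^\nu\le C\delta\left(\frac{L}{R\sqrt d}\right)^\nu .
\end{equation}

Divide $[0,1]^{2k}$ into cubes of side $\ell=1/\lceil L/(R\sqrt d)\rceil$, and let $K$ be one that contains a zero of $Y$. If $Y<1$ throughout $K$, then $\int_K\mathbf 1_{Y<1}=\ell^{2k}$. Otherwise $Y$ oscillates by $1$ on $K$. Since $\nu>2k$, Morrey's inequality $\operatorname{osc}_KY\le C\ell^{1-2k/\nu}\|\nabla Y\|_{L^\nu(K)}$ then gives $\int_K(\ell\|\nabla Y\|)^\nu\ge c\ell^{2k}$. In either case
\[
\int_{[0,1]^{2k}}\Big[\mathbf 1_{Y<1}+(\ell\|\nabla Y\|)^\nu\Big]ds\ge c\,\ell^{2k}.
\]
By \eqref{eq:average} and the choice of $\ell$, the left side has expectation at most $C\delta$. Finally $\ell\ge\frac12\min\{1,R\sqrt d/L\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cube}]
We first explain how to merge finitely many $L_i$-Lipschitz maps $\gamma_i:[0,1]^{2k}\to U(d)$ with $\gamma_i(0)=I$. Fix a Lipschitz map $\beta$ from the cube onto itself that sends the boundary to $0$. For example, dilate the middle subcube onto the whole cube, extend by clipping the coordinates, and multiply by a cutoff that equals $1$ on the middle subcube and $0$ on the boundary. Place cubes of sides $L_i/\sum_jL_j$ in a row inside the unit cube. Use a rescaled copy of $\gamma_i\circ\beta$ on the $i$th cube and the constant $I$ elsewhere. The resulting map covers all the images and has Lipschitz constant at most $\operatorname{Lip}(\beta)\sum_iL_i$.

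\emph{Case (a).} We use the two kinds of homotopy from \cite{gst}, but apply them to blocks of geometrically decreasing size. Let $\Pi_n$ project onto the first $n$ basis vectors. For $n=a+b$ with $1\le b\le a$, define
\[
\Pi'=\Pi_n-\Pi_a,\qquad T=\sum_{j=0}^{b-1}\big(\ket j\!\bra{a+j}+\ket{a+j}\!\bra j\big),
\]
and consider the two squares
\[
(s,t)\mapsto e^{2\pi i(s\Pi_a+t\Pi')},\qquad (s,t)\mapsto e^{i\pi sT/2}\,e^{2\pi it\Pi_b}\,e^{-i\pi sT/2}.
\]
Both send $0$ to $I$ and are $C\sqrt n$-Lipschitz. Suppose $f$ has no zero on them, and let $\omega(\Pi)$ be the winding number of $t\mapsto f(e^{2\pi it\Pi})$. The first square deforms its diagonal into two edges, so $\omega(\Pi_n)=\omega(\Pi_a)+\omega(\Pi')$. The second gives $\omega(\Pi')=\omega(\Pi_b)$.

Start from $n=d$. Take $a=b=n/2$ if $n$ is even, and $a=n-1$, $b=1$ if $n$ is odd. Continue with $a$ in place of $n$ until reaching $1$. As $n$ at least halves every two steps, $\sum\sqrt n<7\sqrt d$. All these squares therefore merge into one $C\sqrt d$-Lipschitz map. If an $m$-homogeneous $f$ had no zero on its image, induction would give $\omega(\Pi_n)=n\,\omega(\Pi_1)$ at every step. Then $m=\omega(I)=d\,\omega(\Pi_1)$, contrary to $d\nmid m$.

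\emph{Case (b).} The embedding $V\mapsto V\otimes I_{d/q}$ commutes with scalars and multiplies lengths by $\sqrt{d/q}$. It thus suffices to find any Lipschitz $\gamma$ for $d=q$.

A $1$-homogeneous map $U(q)\to\C^k$ is a section of $\mathcal L^{\oplus k}$, where $\mathcal L$ is the line bundle associated with $U(q)\to PU(q)$. Its Euler class is $y^k$ with $y=c_1(\mathcal L)$. Baum and Browder \cite{bb} showed that $y^k\ne0$ for $k<q$, with coefficients modulo the prime dividing $q$. The reason is that in the Serre spectral sequence of $U(q)\to PU(q)\to\C P^\infty$, the generators of $H^*(U(q))$ transgress to $\binom qj y^j$, and these vanish modulo the prime for $0<j<q$. Our use of this class follows Smale's method for counting the branches of an algorithm \cite{smale}.

Fix a smooth triangulation of $PU(q)$. Restriction to its $2k$-skeleton is injective on $H^{2k}$, so every section has a zero on that skeleton. Each of its finitely many simplices lifts smoothly to $U(q)$. Since $U(q)$ is connected, each lift lies in the image of a Lipschitz cube that sends $0$ to $I$. Merge these cubes.
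\end{proof}

\section{Algorithms that meet the bounds}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $\epsilon,\delta\in(0,1/2]$. For $1\le k<d$,
\[
Q(d,k,\epsilon,\delta)=O\big(k\sqrt d\,\delta^{-1/2k}\log(k/\epsilon)\big).
\]
Moreover, $Q(d,d,\epsilon,0)=O\big(\sqrt{d/\epsilon}\,\log(1/\epsilon)\big)$.
\end{theorem}

The phase reference is a matrix element $U_{r0}$, as in the tomographic algorithm of \cite{gst} and the state superposition of \cite{oghw}. We transfer its phase coherently and never estimate it. We need three tools.

\emph{Branching.} Call the number of $U$ queries minus the number of $U^\dagger$ queries the \emph{net count}. If unitary circuits $B_0,B_1$ have the same net count $w$, then $\ket0\!\bra0\otimes B_0+\ket1\!\bra1\otimes B_1$ can be implemented with the sum of their query numbers. Run them one after the other with controlled fixed gates, and use controlled swaps \cite{kitaev} to divert the queries of the inactive circuit to a scratch qudit. The scratch receives $U^w$ in both branches and so decouples.

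\emph{Amplification} \cite[Corollary 18 and Lemma 25]{gslw}. Let $\Pi$ be a fixed projector and write $\Pi U\ket0=s\ket v$, with $s>0$ and $\|v\|=1$. Let $S$ be a real odd polynomial of degree $n$ with $|S|\le1$ on $[-1,1]$. There is a unitary circuit $B_S$ on a qubit and a qudit, with $n$ uncontrolled queries $U,U^\dagger,\dots,U$, such that
\[
(\bra0\otimes\Pi)B_S\ket0\ket0=S(s)\ket v .
\]
One can have $S\ge1-\zeta^2/2$ on $[\eta,1]$ with $n=O(\eta^{-1}\log(1/\zeta))$. For $s\ge\eta$ the output is then within $\zeta$ of $\ket0\ket v$.

\emph{Stability.} Changing the isometry that precedes the measurement by $\zeta$ in operator norm changes the left side of \eqref{eq:error} by at most $4\zeta$.

\begin{construction}\label{con:amp}
Given $r$, take $\Pi=\ket r\!\bra r$. On control $0$, apply $B_S$ to fresh ancillas. On control $1$, apply $U$ to the target and prepare the ancillas in $\ket0\ket r$.
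\end{construction}

Both branches have net count $1$. Here $\ket v=e^{i\alpha}\ket r$ with $\alpha=\arg U_{r0}$. If $|U_{r0}|\ge\eta$, the circuit therefore implements $c^1_{-\alpha}(U)$ with error at most $4\zeta$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For $k<d$, the vector $(|U_{r0}|^2)_{r<k}$ has density
\[
\frac{(d-1)!}{(d-1-k)!}\Big(1-\sum_rt_r\Big)^{d-1-k}\le d^k
\]
on the simplex. With $\eta=\delta^{1/2k}/\sqrt d$ we thus have $\max_{r<k}|U_{r0}|\ge\eta$ outside a fraction $\delta$ of oracles.

For $k=1$, apply Construction \ref{con:amp} with $r=0$. For $k>1$, first estimate each $|U_{r0}|$ to within $\eta/4$, with total failure probability $\epsilon/4$. Amplitude estimation \cite{bhmt} and medians do this with $O(k\eta^{-1}\log(k/\epsilon))$ queries. No controlled query is needed, because a Grover iterate is controlled by controlling its two reflections. Report the index $r$ with the largest estimate, and apply Construction \ref{con:amp} with threshold $\eta/2$ and $\zeta=\epsilon/8$. The total error is at most $\epsilon/2+2\cdot\epsilon/4$. The query sequence does not depend on $r$, so all measurements can be deferred.

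For $k=d$, obtain $r$ by measuring $U\ket0$. For every $U$, the probability that $|U_{r0}|^2<\epsilon/4d$ is at most $\epsilon/4$. Proceed in the same way with threshold $\sqrt{\epsilon/4d}$.
\end{proof}

\begin{corollary}\label{cor:tight}
Fix $\epsilon\in(0,1)$. Uniformly in $d\ge2$ and $\delta\in(0,1/2]$,
\[
Q(d,1,\epsilon,\delta)=\Theta\big(\sqrt{d/\delta}\big).
\]
For fixed $k$, and for $d>k$ a power of two, $Q(d,k,\epsilon,\delta)=\Theta(\sqrt d\,\delta^{-1/2k})$.
\end{corollary}

\begin{proof}
The upper bounds are Theorem \ref{thm:upper}. For the lower bounds use Theorem \ref{thm:main}(a), or (b) with $q$ the least power of two above $k$. If $\delta$ is smaller than the constant there, we get $x=O(\delta^{1/k})$. Otherwise (c) gives $x\le36k$, which is again $O(\delta^{1/k})$.
\end{proof}

\section{The random if clause without tomography}\label{sec:random}

Part (c) of Theorem \ref{thm:main} weakens as $k$ grows. We now show that the cost really does disappear.

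\begin{theorem}\label{thm:random}
\begin{enumerate}
\item[(a)] There is a universal integer $C_0$ with $Q(d,C_0d,0.49,0)=1$. For $1\le k\le d$, $Q(d,k,\frac12,\frac12)=\Theta(\sqrt{d/k})$.
\item[(b)] For $\epsilon\in(0,1)$, a circuit with at most $8\ln(6/\epsilon)+3$ queries and $d^{O(\log(6/\epsilon))}$ outcomes serves every oracle with error $\epsilon$.
\item[(c)] If $d$ is even, an algorithm that $(\epsilon,p)$-serves every oracle has $\epsilon\ge e^{-CN^3}$, for any number of outcomes and any $p>0$.
\end{enumerate}
\end{theorem}

Part (c) is proved in Appendix \ref{app:even}. The algorithms do not return their ancillas to a fixed state. They only make the statistics of the final measurement nearly the same in the two branches.

\begin{lemma}\label{lem:match}
Suppose a circuit maps $\ket b\ket\psi$ to $\ket b\,U^b\ket\psi\,\ket{g_b}$ for $b=0,1$, with unit vectors $g_b\in\C^k$. Measuring the last register serves $U$ with error $\big\||g_0|-|g_1|\big\|$, where the moduli are entrywise.
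\end{lemma}

\begin{proof}
Up to a phase, outcome $r$ applies $c^1_{\phi_r}(U)K_r$, where $K_r=\operatorname{diag}(|g_{0r}|,|g_{1r}|)$ acts on the control. By purification we may take a pure input. Let its control weights be $t$ and $1-t$, and let $p_r$ be the probability of $r$. The $r$th term of \eqref{eq:error} is
\[
2\sqrt{p_r\operatorname{Var}K_r}=2\sqrt{p_r\,t(1-t)}\;\big||g_{0r}|-|g_{1r}|\big| .
\]
Sum over $r$ using the Cauchy--Schwarz inequality.
\end{proof}

\subsection{One query}

\begin{proof}[Proof of Theorem \ref{thm:random}(a)]
For a suitable $C_0$ and every $j$, there is an isometry $E:\C^j\to\C^{C_0j}$ with $\|Ev\|_1\ge0.882\sqrt{C_0j}$ for all unit $v$. This is an instance of Dvoretzky's theorem for $\ell_1$ \cite{flm}. Indeed, $\|\cdot\|_1/\sqrt{C_0j}$ is $1$-Lipschitz, and comparison with a Gaussian vector shows that its mean on the sphere is at least $\sqrt\pi/2>0.886$. For a random $E$ and a fixed $v$, its value at $Ev$ is below $0.884$ with probability at most $2e^{-cC_0j}$. A union bound over a $0.002$-net with $e^{O(j)}$ points proves the claim.

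Take $j=d$. On control $0$, send an ancilla $\ket0$ through the query and apply $E$. On control $1$, send the target through the same query and put the ancilla in the uniform superposition. Then $\||g_0|-|g_1|\|^2\le2-2\cdot0.882<0.49^2$, and Lemma \ref{lem:match} applies.

For $2C_0\le k\le d$, let $\Pi$ have rank $j=\lfloor k/C_0\rfloor$. The variable $s^2=\|\Pi U\ket0\|^2$ has the distribution $\mathrm{Beta}(j,d-j)$, so $\E s^{-2}=(d-1)/(j-1)$. Hence $s\ge c\sqrt{k/d}$ for at least half the oracles. On control $0$, use $B_S$ with $\zeta=1/400$ to prepare $v$ in the range of $\Pi$, and apply $E$. On control $1$, proceed as before. Assign any remaining part of the ancilla space to outcome $0$. By branching and stability, $O(\sqrt{d/k})$ queries give error at most $0.49+4\zeta=1/2$. For $k<2C_0$ use Theorem \ref{thm:upper} with one outcome. The lower bound is Theorem \ref{thm:main}(c).
\end{proof}

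\subsection{Logarithmically many queries}

To reduce the error we shape the amplitudes $g_{0r}$ and $g_{1r}$ as polynomials in a random linear function of $U$. The construction combines It\^o's complex Hermite expansion \cite{ito} with the even--odd splitting that Newman used to approximate the absolute value \cite{newman}.

\begin{proof}[Proof of Theorem \ref{thm:random}(b)]
Let $u\in\C^{d^2}$ be the unit vector with entries $U_{ij}/\sqrt d$. A query to $U$ on half of $\ket\Phi$ prepares $\ket u$. A query to $U^\dagger$ followed by a swap prepares $\ket{\bar u}$. If $\xi$ is a standard complex Gaussian vector, then $z=\sum_ju_j\xi_j$ is a standard complex Gaussian for every $U$.

\emph{The outcomes.} Fix an even $n\ge2$. Choose points $\xi^{(r)}$ and positive weights $\omega_r$, $0\le r<k$, that reproduce the Gaussian expectation of every polynomial of degree at most $2n$ in $\xi,\bar\xi$. A product Gauss--Hermite rule does this, and Carath\'eodory's theorem reduces it to $k\le\binom{2d^2+2n}{2n}=d^{O(n)}$ points. Let $z_r$ be the value of $z$ at $\xi^{(r)}$. For a polynomial $g$ of degree at most $n$ in $z,\bar z$, put
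\[
\ket g=\sum_r\sqrt{\omega_r}\,g(z_r)\ket r .
\]

\emph{Preparing polynomial amplitudes.} Define the Hermite polynomials by
\[
e^{\alpha z+\beta\bar z-\alpha\beta}=\sum_{a,b\ge0}\frac{\alpha^a\beta^b}{\sqrt{a!\,b!}}\,h_{ab}(z).
\]
The leading term of $h_{ab}$ is a multiple of $z^a\bar z^b$, and $h_{ab}$ is $(a-b)$-homogeneous. Let $u',z'$ belong to a second oracle. For real parameters, the generating function at $z$ times the conjugate of that at $z'$ has Gaussian expectation $\exp(\alpha\alpha'\langle u'|u\rangle+\beta\beta'\langle\bar u'|\bar u\rangle)$. Comparing coefficients,
\begin{equation}\label{eq:gram}
\E\big[\overline{h_{a'b'}(z')}\,h_{ab}(z)\big]=\delta_{aa'}\delta_{bb'}\langle u'|u\rangle^a\langle\bar u'|\bar u\rangle^b .
\end{equation}
For degrees at most $n$, the weighted sum over $r$ has the same value. Families of vectors with equal Gram matrices are related by an isometry. So for each $w\in\{0,1\}$ there is an isometry, independent of $U$, with
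\begin{equation}\label{eq:isometry}
\ket b\,\ket u^{\otimes(b+w)}\ket{\bar u}^{\otimes b}\ket{0\dots0}\longmapsto\ket{h_{b+w,b}}\qquad(2b+w\le n).
\end{equation}
It extends to a fixed unitary gate on a large enough register.

\emph{The circuit.} With $s=|z|$ and $R=\sqrt n/2$, let
\[
g_0=\frac zs\cdot\frac{(R+s)^n-(R-s)^n}{2},\qquad g_1=\frac{(R+s)^n+(R-s)^n}{2}.
\]
Both are polynomials in $z,\bar z$. The first is a combination of the $h_{b+1,b}$ with $b<n/2$, and the second of the $h_{bb}$ with $b\le n/2$. The coefficients do not depend on $U$.

Depending on the control, prepare the register $\ket b$ with the normalized coefficients of $g_0$ or $g_1$. Make $n/2+1$ queries to $U$ and $n/2$ queries to $U^\dagger$. Route $b$ of each kind to prepare $\ket u^{\otimes b}\ket{\bar u}^{\otimes b}$. Route one further $U$ query to prepare another $\ket u$ on control $0$, and to the target on control $1$. There remain $n/2-b$ queries of each kind, which go to a scratch qudit and cancel. Finally apply \eqref{eq:isometry}, with $w=1$ on control $0$ and $w=0$ on control $1$. This is a circuit as in Lemma \ref{lem:match}, with the normalized vectors $\ket{g_0}$ and $\ket{g_1}$.

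\emph{The error.} Let $v_0,v_1$ be the vectors of moduli before normalization. Since $n$ is even,
\[
(|g_1|-|g_0|)^2=(R-s)^{2n}\le(R^2-s^2)^n,\qquad(|g_1|+|g_0|)^2=(R+s)^{2n}\ge s^{2n}.
\]
Both bounds are polynomials of degree $2n$, so their weighted sums are Gaussian expectations. The variable $s^2$ is exponential with mean $1$. Splitting the first expectation at $s=R$ gives
\[
\frac{\|v_1-v_0\|^2}{\|v_1+v_0\|^2}\le\frac{R^{2n}+e^{-R^2}n!}{n!}\le(e/4)^n+e^{-n/4}\le2e^{-n/4}.
\]
After normalization the two vectors differ by at most $2\|v_1-v_0\|/\max_b\|v_b\|$, which is at most $4\|v_1-v_0\|/\|v_1+v_0\|<6e^{-n/8}$. Choose $n=2\lceil4\ln(6/\epsilon)\rceil$. The circuit makes $n+1$ queries.
\end{proof}

\section{Applications to other tasks}\label{sec:app}

\subsection{Average fidelity}

Lone \cite{lone} fixes a measurable phase convention for unitary channels. He then asks for the Haar-average infidelity between the Choi state of a deterministic algorithm and that of the controlled gate.

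\begin{corollary}
With $N$ queries to $U$ and $U^\dagger$, the least average infidelity over all phase conventions is $\Theta(\min\{1,d/N^2\})$. The convention that makes $U_{00}$ positive attains this order. For $d=2$ the same holds with queries to $U$ alone.
\end{corollary}

\begin{proof}
In the notation of Lemma \ref{lem:witness}, $p_0=1$ and $G=f_0$. The projector onto the ideal state is at most $(I+O_\phi)/2$, so the fidelity is at most $(1+|G|)/2$. By Lemma \ref{lem:small}, $|G|<1/2$ on a fraction $c\min\{1,d/N^2\}$ of oracles. This proves the lower bound.

Construction \ref{con:amp} with $r=0$ has infidelity exactly $(1-S(|U_{00}|))/2$. Let $t\in[-\pi,\pi]$ be distributed according to Jackson's kernel, an even nonnegative trigonometric polynomial of degree less than $N$ with $\E t^2=O(N^{-2})$. Define
\[
S(\sin\theta)=\E_t\operatorname{sgn}\sin(\theta-t).
\]
The right side is a combination of the functions $\sin j\theta$ with odd $j<N$. So $S$ is an odd polynomial of degree less than $N$, bounded by $1$. For $s\in[0,1]$ we have $1-S(s)\le2\Pr[|t|\ge s]$. Since $\mu(|U_{00}|\le|t|)\le dt^2$, the average infidelity is at most $d\,\E t^2=O(d/N^2)$.

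For $d=2$, four queries to $U$ implement the channel of $U^\dagger$ exactly and deterministically \cite{ysm}. Substitute this circuit for each inverse query.
\end{proof}

\subsection{Neutralization}

A circuit $A(U)$ with $m$ queries to $U$ \emph{neutralizes} them if its normalized output on $\ket{\mathbf 0}$ is within trace norm $\epsilon<1$ of $\ket{\mathbf 0}$. For $d\nmid m$ this cannot hold on all oracles \cite{gst}. The function $\bra{\mathbf 0}A(U)\ket{\mathbf 0}$ is $m$-homogeneous, and it is $m$-Lipschitz by Bernstein's inequality. Its squared modulus is at least $(1-\epsilon)p$ wherever neutralization succeeds with probability at least $p$. By Lemma \ref{lem:small}, it must fail to do so on a fraction $c\min\{1,(1-\epsilon)pd/m^2\}$ of oracles.

\section{Discussion and Open Problems}

The obstruction of \cite{gst} has a definite size. At fixed $k$, each further outcome raises the codimension of the unavoidable zero set by two, and multiplies the optimal failure fraction by about $d/N^2$. For multiqubit oracles this continues until $k=d$. Indefinite causal order does not change these rates.

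With $O(d)$ outcomes, a single query passes the error $1/2$ that no number of queries can reach with one outcome. The infinite gap between circuits and linear optics found in \cite{gst} thus shrinks to $O(\log(1/\epsilon))$ once a reported random phase is acceptable. Deferring the measurement gives the same query bounds for the entangled if clause defined there.

Several gaps remain. We have not shown that the factor $\log(1/\epsilon)$ in Theorem \ref{thm:upper} is necessary. For the random if clause in even dimension, the query complexity lies between orders $\log^{1/3}(1/\epsilon)$ and $\log(1/\epsilon)$. When $d$ is not a prime power, the least number of outcomes lies between the largest prime power dividing $d$ and $d$ itself. Our small-error algorithms use $U^\dagger$, and their optimal cost without it is open for growing $d$. Finally, we have counted only queries, and have not bounded the gate complexity of the isometry \eqref{eq:isometry}.

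\appendix

\section{Moments of a random directional derivative}\label{app:moment}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
For $d<2\,\nu!$ the Cauchy--Schwarz inequality suffices. Assume $d\ge2\,\nu!$. Replacing $H$ by its traceless part leaves the moment unchanged and does not increase $\|H\|_2$.

Averaging over conjugation by $W^{\otimes\nu}$ is the orthogonal projection $\mathcal T$ onto the span of the permutation operators on $(\C^d)^{\otimes\nu}$. The moment equals the Hilbert--Schmidt inner product of $\mathcal T(X^{\otimes\nu})$ and $\mathcal T(H^{\otimes\nu})$.

The Gram matrix of the permutation operators has diagonal entries $d^\nu$ and other entries at most $d^{\nu-1}$. Its eigenvalues are therefore at least $d^\nu/2$. The inner product of $X^{\otimes\nu}$ with a permutation operator is a product of traces $\tr X^j$, one for each cycle. It has modulus at most $\|X\|_2^\nu$, because $\tr X=0$ and $|\tr X^j|\le\|X\|_2^j$ for $j\ge2$. Hence
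\[
\|\mathcal T(X^{\otimes\nu})\|_2^2\le2\,\nu!\,d^{-\nu}\|X\|_2^{2\nu}.
\]
The same holds for $H$, and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\section{A parity obstruction in even dimension}\label{app:even}

\begin{proof}[Proof of Theorem \ref{thm:random}(c)]
It suffices to treat $0<\epsilon<1$. Restrict to the oracles
\[
V(\beta,\theta)=e^{i\theta(\sigma_x\cos\beta+\sigma_y\sin\beta)}\otimes I_{d/2}.
\]
On this family, $p_r$ and $f_r$ from Lemma \ref{lem:witness} are trigonometric polynomials of degree at most $n=2(N+1)$ in each angle. Average \eqref{eq:coherence} over both angles. For some $r$, the mean of $p_r$ is positive and the mean of $p_r-|f_r|$ is at most $\epsilon$ times as large. Divide by the former mean and call the resulting polynomials $P$ and $F$.

The Fourier coefficients of $P$ have modulus at most $1$, so $|F|\le P\le(2n+1)^2$. Every Fourier coefficient of $\Delta=P^2-F\overline F$ then has modulus at most $2(2n+1)^2\epsilon$.

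For $T=\sum t_{ab}e^{i(a\beta+b\theta)}$ and $\tau\ge0$, put $\|T\|_\tau=\max_{a,b}|t_{ab}|e^{b\tau}$. Gelfond's inequality \cite[Lemma 1.6.11]{bg}, applied after rescaling one variable, says that
\[
e^{-Cn}\|T\|_\tau\|T'\|_\tau\le\|TT'\|_\tau\le e^{Cn}\|T\|_\tau\|T'\|_\tau
\]
when $T,T'$ have degree at most $n$ in each angle. The symmetry $V(\beta+\pi,-\theta)=V(\beta,\theta)$ gives $\|\overline F\|_\tau=\|F\|_\tau$. Also $\|P\|_\tau\ge1$ and $\|\Delta\|_\tau\le2(2n+1)^2\epsilon\,e^{2n\tau}$.

For a large enough constant $C'$, it follows that $\|\Delta\|_\tau\le\frac12\|P^2\|_\tau$ whenever $0\le\tau\le\tau_0:=\ln(1/\epsilon)/(2n)-C'$. In this range $\|F\overline F\|_\tau$ is within a factor $2$ of $\|P^2\|_\tau$, and so
\begin{equation}\label{eq:slopes}
\big|\ln\|F\|_\tau-\ln\|P\|_\tau\big|=O(n).
\end{equation}

Since $V(\beta,\theta+\pi)=-V(\beta,\theta)$, homogeneity forces $F$ to contain only odd frequencies $b$, and $P$ only even ones. Each logarithm in \eqref{eq:slopes} is a maximum of at most $2n+1$ affine functions of $\tau$, whose slopes are these frequencies. Their difference is thus piecewise affine, with $O(n)$ pieces and an odd integer slope on each. By \eqref{eq:slopes}, every piece in $[0,\tau_0]$ has length $O(n)$. Hence $\tau_0=O(n^2)$ and $\ln(1/\epsilon)=O(n^3)$.
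\end{proof}

\begin{thebibliography}{99}
\bibitem{kitaev} A. Yu. Kitaev, Quantum measurements and the Abelian stabilizer problem, arXiv:quant-ph/9511026.
\bibitem{gst} Z. Gavorov\'a, M. Seidel and Y. Touati, Topological obstructions to quantum computation with unitary oracles, arXiv:2011.10031.
\bibitem{araujo} M. Ara\'ujo, A. Feix, F. Costa and \v C. Brukner, Quantum circuits cannot control unknown operations, New J. Phys. \textbf{16}, 093026 (2014).
\bibitem{dong} Q. Dong, S. Nakayama, A. Soeda and M. Murao, Controlled quantum operations and combs, and their applications to universal controllization of divisible unitary operations, arXiv:1911.01645.
\bibitem{smm} L. Sheridan, D. Maslov and M. Mosca, Approximating fractional time quantum evolution, J. Phys. A \textbf{42}, 185302 (2009).
\bibitem{hkot} J. Haah, R. Kothari, R. O'Donnell and E. Tang, Query-optimal estimation of unitary channels in diamond distance, FOCS 2023.
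\bibitem{lone} M. Q. Lone, Coherent control of unknown unitary operations: phase conventions and indefinite causal order, arXiv:2612.34978.
\bibitem{tw} E. Tang and J. Wright, Are controlled unitaries helpful?, arXiv:2508.00055.
\bibitem{superpose} Z. Gavorov\'a, Topologically driven no-superposing theorem with a tight error bound, arXiv:2111.02391.
\bibitem{beals} R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf, Quantum lower bounds by polynomials, J. ACM \textbf{48}, 778 (2001).
\bibitem{boas} R. P. Boas, \emph{Entire Functions} (Academic Press, 1954), Chapter 11.
\bibitem{gromov} M. Gromov, Isoperimetry of waists and concentration of maps, Geom. Funct. Anal. \textbf{13}, 178 (2003).
\bibitem{ahk} A. Akopyan, A. Hubard and R. Karasev, Lower and upper bounds for the waists of different spaces, arXiv:1612.06926.
\bibitem{bb} P. F. Baum and W. Browder, The cohomology of quotients of classical groups, Topology \textbf{3}, 305 (1965).
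\bibitem{smale} S. Smale, On the topology of algorithms, I, J. Complexity \textbf{3}, 81 (1987).
\bibitem{oghw} M. Oszmaniec, A. Grudka, M. Horodecki and A. W\'ojcik, Creating a superposition of unknown quantum states, Phys. Rev. Lett. \textbf{116}, 110403 (2016).
\bibitem{gslw} A. Gily\'en, Y. Su, G. H. Low and N. Wiebe, Quantum singular value transformation and beyond, arXiv:1806.01838.
\bibitem{bhmt} G. Brassard, P. H\o yer, M. Mosca and A. Tapp, Quantum amplitude amplification and estimation, Contemp. Math. \textbf{305}, 53 (2002).
\bibitem{flm} T. Figiel, J. Lindenstrauss and V. D. Milman, The dimension of almost spherical sections of convex bodies, Acta Math. \textbf{139}, 53 (1977).
\bibitem{ito} K. It\^o, Complex multiple Wiener integral, Jpn. J. Math. \textbf{22}, 63 (1952).
\bibitem{newman} D. J. Newman, Rational approximation to $|x|$, Michigan Math. J. \textbf{11}, 11 (1964).
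\bibitem{ysm} S. Yoshida, A. Soeda and M. Murao, Reversing unknown qubit-unitary operation, deterministically and exactly, Phys. Rev. Lett. \textbf{131}, 120602 (2023).
\bibitem{bg} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry} (Cambridge University Press, 2006).
\end{thebibliography}

\end{document}
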